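\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\at}{at}
\newcommand{\sym}{\mathfrak S}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\reg}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\renewcommand{\theta}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The diagonal $\P$-functor via skyscraper sheaves]{The diagonal $\P$-functor of Hilbert schemes via skyscraper sheaves}
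\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krug's theorem that the small diagonal in the $n$-th power of a smooth projective surface defines a $\P^{n-1}$-functor to the $\sym_n$-equivariant derived category. The adjunction monad is split by the powers of one natural transformation, obtained from the square of the Atiyah class. This can be checked on skyscraper sheaves, where it comes down to counting $4n$ monomials. The condition on the monad multiplication then holds by construction.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective surface over $\C$. By the work of Bridgeland--King--Reid \cite{BKR} and Haiman \cite{Hai}, the Hilbert scheme of $n$ points on $X$ satisfies
\[\D^b(X^{[n]})\simeq \D^b_{\sym_n}(X^n)\,.\]
Hence every $\P$-functor, in the sense of Addington \cite{Add}, with values in the right-hand side produces a derived autoequivalence of $X^{[n]}$. Krug found such a functor for all surfaces; he reports that Donovan discovered it independently. Let $\delta\colon X\to X^n$ be the small diagonal, and let $F$ send $E\in\D^b(X)$ to $\delta_*E$, where $\sym_n$ acts trivially on $E$.

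\begin{theorem}[{\cite[Theorem 1.1]{Kru}}]\label{main}
Let $X$ be any smooth projective surface and $n\ge 2$. Then $F\colon \D^b(X)\to\D^b_{\sym_n}(X^n)$ is a $\P^{n-1}$-functor.
\end{theorem}

The proof in \cite{Kru} determines the whole monad $\delta^!\delta_*$ and passes to invariants afterwards. It has three ingredients:
\begin{itemize}
\item the formality theorem of Arinkin and C\u ald\u araru \cite{AC} for derived self-intersections, which is needed for functors and equivariantly, and is combined with Grothendieck duality;
\item the identification of components of the monad multiplication with the wedge product on the exterior algebra of the normal bundle;
\item Scala's computation \cite[Lemma B.5]{Sca} of the invariants of this exterior algebra.
\end{itemize}
The later treatment in \cite{KruNak} uses the first and third ingredient again and refers to \cite{Kru} for the multiplication. We do not know of a different proof in the literature.

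In this note we show that the first two ingredients can be dropped, and we replace the third by a count of monomials. We never compute $\delta^!\delta_*$. Instead we write down one natural transformation $h\colon FH\to F$, where $H$ is the inverse Serre functor of $X$, and use its powers to define the splitting of the monad of $F$. In section \ref{Pfun} we observe that a splitting of this kind always has the required multiplicative property and can be tested on a spanning class. In section \ref{dia} we construct $h$ and carry out the test. Apart from generalities on equivariant derived categories and Fourier--Mukai transforms, we use only that the skyscraper sheaves form a spanning class and that their Ext-algebras are exterior algebras.

Several of the ideas are borrowed. Splitting a complex by means of a map of degree two goes back to Deligne, and Cautis, Kamnitzer and Licata applied this to Fourier--Mukai kernels (see \cite[section 3.3]{Cau}). Powers of the Atiyah class are known to give the Hochschild--Kostant--Rosenberg isomorphism (see \cite{Cal}), and the proof in \cite{AC} also constructs a global map and tests it locally. The spanning class argument is the one by which Bridgeland, following Orlov, detects fully faithful functors \cite[Theorem 2.3]{Bri}. Finally, lemma \ref{count} is equivalent to Scala's lemma. We prove it using the standard monomials of a graded symmetric power, familiar from the cohomology of symmetric products of curves \cite{Mac}.

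\section{$\P^m$-functors}\label{Pfun}
All functors between triangulated categories are exact and $\C$-linear, and natural transformations are compatible with shifts. We write $\Hom^*(A,B)=\bigoplus_i\Hom(A,B[i])$.

Let $F\colon\A\to\B$ be a functor with left adjoint $L$ and right adjoint $R$, and let $\eta\colon\id\to RF$ and $\eps\colon FR\to\id$ be the unit and the counit. Following \cite{Add} and \cite[section 2]{Kru}, we call $F$ a \textit{$\P^m$-functor} if the following holds for some autoequivalence $H$ of $\A$.
\begin{enumerate}
\item[(i)] There is an isomorphism $RF\simeq\id\oplus H\oplus\dots\oplus H^m$.
\item[(ii)] Regard the composition $HRF\hookrightarrow RFRF\xrightarrow{R\eps F}RF$ as a map
\[H\oplus\dots\oplus H^{m+1}\to\id\oplus\dots\oplus H^m\,.\]
Then for $1\le k\le m$ its component $H^k\to H^\ell$ is the identity if $\ell=k$ and zero if $\ell>k$.
\item[(iii)] We have $R\simeq H^mL$. In the presence of Serre functors this means $S_\B FH^m\simeq FS_\A$.
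\end{enumerate}
A class $\cS$ of objects of $\A$ is a \textit{spanning class} if each of the conditions $\Hom^*(\cS,A)=0$ and $\Hom^*(A,\cS)=0$ forces $A=0$. On a smooth projective variety the skyscraper sheaves $\C(x)$ form a spanning class \cite[Example 2.2]{Bri}.

Suppose that we are given an autoequivalence $H$ of $\A$ and a natural transformation $h\colon FH\to F$. We define its powers $h_k\colon FH^k\to F$ by $h_0=\id$ and $h_{k+1}=h_k\circ hH^k$. For $A,B\in\A$ they give the map
\[c_{A,B}\colon\bigoplus_{k=0}^m\Hom^*(A,H^kB)\to\Hom^*(FA,FB)\quad,\quad (f_k)_k\mapsto\sum_{k=0}^m (h_k)_B\circ F(f_k)\,.\]

\begin{prop}\label{crit}
If $c_{A,B}$ is bijective for all $A$ and $B$ in a spanning class $\cS$, then $F$ satisfies conditions (i) and (ii).
\end{prop}
\begin{proof}
Let $\gamma_k=Rh_k\circ\eta H^k\colon H^k\to RF$ be the adjoint of $h_k$, and set
\[\gamma=(\gamma_0,\dots,\gamma_m)\colon\id\oplus H\oplus\dots\oplus H^m\to RF\,.\]
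The adjunction identifies $c_{A,B}$ with $\Hom^*(A,\gamma_B)$. For $B\in\cS$ the cone of $\gamma_B$ is therefore right orthogonal to $\cS$, hence zero. So $c_{A,B}$ is bijective for all $A\in\A$ and $B\in\cS$.

Now fix any $A\in\A$. By adjunction, $c_{A,-}$ is a natural transformation
\[\Hom^*\Bigl(\bigoplus_{k=0}^m H^{-k}A,-\Bigr)\to\Hom^*(LFA,-)\,.\]
By the Yoneda lemma it comes from a morphism $LFA\to\bigoplus_kH^{-k}A$. The cone of this morphism is left orthogonal to $\cS$, hence zero. Thus $c_{A,B}$ is bijective for all $A$ and $B$. This means that $\gamma$ is an isomorphism, which gives (i).

For $0\le k<m$, the restriction of the map in (ii) to the summand $HH^k$ is
\[R\eps F\circ\gamma_1RF\circ H\gamma_k
=R\eps F\circ RF\gamma_k\circ\gamma_1H^k
=Rh_k\circ RhH^k\circ\eta H^{k+1}
=\gamma_{k+1}\,.\]
The first equality is the naturality of $\gamma_1$, and the second uses $\eps F\circ F\gamma_k=h_k$. Since $\gamma_{k+1}$ is the inclusion of the summand $H^{k+1}$ into $RF$, this gives (ii).
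\end{proof}

\section{The diagonal embedding}\label{dia}
We return to the functor $F$ of theorem \ref{main} and set $M=X^n$. We use two standard facts about $\D^b_{\sym_n}(M)$ (see \cite[section 4]{BKR}). Its morphisms are the invariant morphisms in $\D^b(M)$. Its Serre functor is $S_M=\omega_M\otimes(-)[2n]$, where $\omega_M$ has the natural linearisation. The functor $F$ has the left adjoint $L=[\delta^*(-)]^{\sym_n}$ and hence the right adjoint $R=S_XLS_M^{-1}$. We will apply proposition \ref{crit} with $m=n-1$ and
\[H:=S_X^{-1}=\omega_X^{-1}\otimes(-)[-2]\,.\]

We begin with the linear algebra. Let $\C^n$ be the permutation representation of $\sym_n$ with basis $e_1,\dots,e_n$, and put $e=e_1+\dots+e_n$. Choose a real orthonormal basis $b_1,\dots,b_{n-1}$ of $e^\perp$. The tensor
\[q:=\sum_{j=1}^{n-1}b_j\otimes b_j=\sum_{i=1}^ne_i\otimes e_i-\frac1n\,e\otimes e\]
is $\sym_n$-invariant. Let $V$ be a vector space with basis $u,v$. We omit the tensor sign in elements of $V\otimes\C^n$. The invariance of $q$ implies that of
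\[\theta:=\sum_{j=1}^{n-1}ub_j\wedge vb_j\ \in\ \wedge^2(V\otimes\C^n)\,.\]

\begin{lemma}\label{count}
The algebra $[\wedge^*(V\otimes\C^n)]^{\sym_n}$ is a free module over its subalgebra $\wedge^*(Ve)$ with basis $1,\theta,\dots,\theta^{n-1}$.
\end{lemma}
\begin{proof}
We have $\theta^{n-1}=(n-1)!\,ub_1\wedge vb_1\wedge\dots\wedge ub_{n-1}\wedge vb_{n-1}\ne0$. So $1,\theta,\dots,\theta^{n-1}$ are non-zero elements of distinct degrees in the first factor of
\[\wedge^*(V\otimes\C^n)=\wedge^*(V\otimes e^\perp)\otimes\wedge^*(Ve)\,.\]
Hence they are a basis of a free $\wedge^*(Ve)$-module, which has dimension $4n$ and consists of invariants. It remains to bound the dimension of all invariants by $4n$.

The invariants are spanned by the $\sym_n$-averages of the monomials
\[a_1\wedge\dots\wedge a_n\quad,\quad a_i\in\{1,\ ue_i,\ ve_i,\ ue_i\wedge ve_i\}\,.\]
Up to sign, the average depends only on the numbers $\alpha,\beta,k$ of factors of type $u$, $v$, $u\wedge v$, respectively. If $\alpha\ge2$ or $\beta\ge2$, some transposition sends the monomial to its negative, and the average is zero. This leaves the triples with $\alpha,\beta\in\{0,1\}$ and $0\le k\le n-\alpha-\beta$. Their number is $(n+1)+n+n+(n-1)=4n$.
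\end{proof}

Next we recall the Ext-algebra of a point $p$ on a smooth variety. Let $\m$ be the ideal of $p$ and $T_p=(\m/\m^2)^\vee$. Pushing out the sequence
\begin{equation}\label{point}
0\to\m/\m^2\to\reg/\m^2\to\C(p)\to0
\end{equation}
along tangent vectors identifies $T_p$ with $\Ext^1(\C(p),\C(p))$. This extends to an isomorphism of graded algebras
\begin{equation}\label{ext}
\wedge^*T_p\cong\Ext^*(\C(p),\C(p))\,.
\end{equation}
Indeed, $\wedge^*T_p$ acts by contractions on the local Koszul resolution $K$ of $\C(p)$, and the complex $\Hom(K,\C(p))=\wedge^*T_p$ has zero differential.

Under (\ref{ext}), the push-forward along a closed embedding $\iota$ of smooth varieties, for example an automorphism, becomes $\wedge^*d\iota$. As both maps are algebra homomorphisms, it is enough to see this in degree one. There it holds because the extension attached to $t\in T_p$ is $\C^2$ with a function $f$ acting by $\left(\begin{smallmatrix}f(p)&t(f)\\0&f(p)\end{smallmatrix}\right)$.

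For $x\in X$ with tangent space $V$, the tangent space of $M$ at $\delta(x)$ is $V\otimes\C^n$, and $d\delta(w)=we$. We conclude that
\begin{equation}\label{homs}
\Hom^*(\C(x),\C(x))=\wedge^*V\quad,\quad\Hom^*(F\C(x),F\C(x))=[\wedge^*(V\otimes\C^n)]^{\sym_n}\,,
\end{equation}
and that $F$ maps the first algebra isomorphically onto the subalgebra $\wedge^*(Ve)$ of the second. What is still missing is a natural transformation which induces $\theta$ at every point.

\begin{lemma}\label{h}
There is a natural transformation $h\colon FH\to F$ with the following property. Let $x\in X$, let $u,v$ be a basis of the tangent space $V$ at $x$, and identify $H\C(x)$ with $\C(x)[-2]$ by means of $u\wedge v\in\omega_X^{-1}(x)$. Then $h_{\C(x)}=\pm2\theta$ under (\ref{homs}).
\end{lemma}
\begin{proof}
Let $\I$ be the ideal of the diagonal in $M\times M$. Every equivariant coherent sheaf $B$ on $M$ has the equivariant jet sequence
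\begin{equation}\label{jet}
0\to\Omega_M\otimes B\to\pr_{2*}\bigl(\reg_{M\times M}/\I^2\otimes\pr_1^*B\bigr)\to B\to0\,.
\end{equation}
This is an exact sequence of exact functors of $B$. It therefore defines a natural transformation $\at_B\colon B\to\Omega_M\otimes B[1]$ on $\D^b_{\sym_n}(M)$, the Atiyah class. We set
\[\at^2_B:=(\id_{\Omega_M}\otimes\at_B)[1]\circ\at_B\colon B\to\Omega_M^{\otimes2}\otimes B[2]\,.\]
On $\delta^*\Omega_M=\Omega_X\otimes(\C^n)^\vee$ we have the pairing
\[s\colon\delta^*\Omega_M^{\otimes 2}\to\omega_X\quad,\quad(\xi\otimes\lambda)\otimes(\zeta\otimes\mu)\mapsto(\lambda\otimes\mu)(q)\cdot\xi\wedge\zeta\,.\]
It is equivariant for the trivial action on $\omega_X$, because $q$ is invariant. Using the projection formula, we define $h_E$ for $E\in\D^b(X)$ as the composition
\[FHE\xrightarrow{\ \at^2\ }\Omega_M^{\otimes2}\otimes FHE[2]\simeq\delta_*\bigl(\delta^*\Omega_M^{\otimes2}\otimes\omega_X^{-1}\otimes E\bigr)\xrightarrow{\ s\ }\delta_*E=FE\,.\]

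Now let $p=\delta(x)$ and $B=\C(p)$. Then (\ref{jet}) is the sequence (\ref{point}). Thus the contraction of $\at_B$ with $t\in T_p$ is the class $t\in\Ext^1(B,B)$. It follows that the contraction of $\at_B^2$ with $t\otimes t'$ is the Yoneda product $\pm t\wedge t'$, where the sign depends only on conventions. The fibre of $s$ at $x$, evaluated on $u\wedge v$, is the contraction with
\[\sum_{j=1}^{n-1}\bigl(ub_j\otimes vb_j-vb_j\otimes ub_j\bigr)\ \in\ T_p\otimes T_p\,.\]
Hence $h_{\C(x)}=\pm\sum_j(ub_j\wedge vb_j-vb_j\wedge ub_j)=\pm2\theta$.
\end{proof}

\begin{cor}\label{onetwo}
The functor $F$ satisfies conditions (i) and (ii) with $m=n-1$.
\end{cor}
\begin{proof}
By proposition \ref{crit} it suffices to show that $c_{\C(x),\C(y)}$ is bijective for all $x,y\in X$. For $x\ne y$ its source and target vanish, as the supports are disjoint. Let $x=y$, and identify $H^k\C(x)$ with $\C(x)[-2k]$ by means of $(u\wedge v)^{\otimes k}$. Lemma \ref{h} and the naturality of $h$ give $(h_k)_{\C(x)}=(\pm2\theta)^k$. So by (\ref{homs}) the map in question is
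\[\bigoplus_{k=0}^{n-1}\wedge^*(Ve)[-2k]\to[\wedge^*(V\otimes\C^n)]^{\sym_n}\quad,\quad(w_k)_k\mapsto\sum_{k=0}^{n-1}(\pm2\theta)^k\wedge w_k\,.\]
It is bijective by lemma \ref{count}.
\end{proof}

The last condition follows from the projection formula, as in \cite{Kru}.

\begin{lemma}\label{three}
We have $S_MFH^{n-1}\simeq FS_X$.
\end{lemma}
\begin{proof}
Since $\Omega_X$ has rank two, $\sym_n$ acts on $\delta^*\omega_M=\det(\Omega_X\otimes(\C^n)^\vee)\cong\omega_X^n$ by the square of the sign character, that is, trivially. Hence, naturally in $E\in\D^b(X)$,
\[S_MFH^{n-1}E\simeq F\bigl(\omega_X^n\otimes H^{n-1}E[2n]\bigr)=FS_X^nH^{n-1}E\simeq FS_XE\,.\qedhere\]
\end{proof}

Corollary \ref{onetwo} and lemma \ref{three} prove theorem \ref{main}.

\begin{remark}
To form the cones which define the $\P$-twist, one wants (i) and (ii) on the level of Fourier--Mukai kernels. The proof gives this as well. Taking the jet sequence (\ref{jet}) along the factor $M$ of $X\times M$ and applying it to the kernel of $FH$ shows that $h$ is induced by a morphism of kernels. The adjunction also lifts to kernels, together with its unit and counit (see \cite{CW}). So $\gamma$ is induced by a morphism in $\D^b(X\times X)$. The derived restriction of its cone to $\{x\}\times X$ is the cone of $\gamma_{\C(x)}$, which vanishes for every $x$. Hence it is an isomorphism of kernels. The computation proving (ii) in proposition \ref{crit} applies to kernels without change.
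\end{remark}

\end{document}
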